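\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Smooth equivalence by contraction of orbits]{Smooth equivalence of Borel flows \\ by contraction of orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Slutsky's theorem that any two non-tame free Borel $\R^d$-flows, $d\ge 2$, are smoothly equivalent. As in the original proof, the problem is reduced to the one-dimensional theorem of Miller and Rosendal. The reduction is made by contracting the orbits with explicit diffeomorphisms and passing to a rescaled limit. It needs no coherent disk-shaped regions, no extension theorem for diffeomorphisms of disks, and no rational grid.
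\end{abstract}

\maketitle

\section{Introduction}

We first fix the terminology. By a \textbf{Borel flow} we mean a Borel action of $\R^d$ on a standard Borel space $\Omega$, written $(x,r)\mapsto x+r$. All flows in this paper are free. We write $xEy$ if $x$ and $y$ lie on one orbit, and the \textbf{cocycle} $\rho(x,y)\in\R^d$ is then the vector that carries $x$ to $y$. Each orbit is an affine Euclidean space, so it has a distance, a smooth structure, and an orientation. A \textbf{smooth equivalence} between flows on $\Omega$ and $\Omega'$ is a Borel bijection $\Omega\to\Omega'$ that takes each orbit onto an orbit by an orientation preserving $C^\infty$ diffeomorphism. A flow is \textbf{tame} if it has a Borel transversal, that is, a Borel set meeting every orbit exactly once.

\subsection{Prior work}

The classification of flows up to smooth equivalence began in ergodic theory, where null sets may be discarded. In that setting there are continuum many classes of ergodic measure-preserving $\R$-flows~\cite{ORW82}, whereas D.~Rudolph~\cite{Rud79} found only one class in each dimension $d\ge2$. J.~Feldman~\cite{Fel91,Fel92} treated the quasi-measure-preserving case. In Borel dynamics every orbit has to be accounted for, and here the collapse occurs already on the line.

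\begin{theorem}[Miller--Rosendal {\cite[Theorem B]{MR10}}]\label{thm:MR}
Any two non-tame free Borel $\R$-flows are smoothly equivalent.
\end{theorem}

B.~Miller and C.~Rosendal asked what happens in higher dimensions~\cite[Problem C]{MR10}. K.~Slutsky obtained smooth equivalence up to a compressible set in~\cite{Slu19}, and then settled the problem in~\cite{Slu21}: Theorem~\ref{thm:MR} remains true for all $d\ge2$. His proof, the only earlier one known to us, shows that every free flow is smoothly equivalent to a \emph{special} flow, the product of an $\R$-flow with the translation action of $\R^{d-1}$. To do so, it exhausts the orbits by smooth disks, any two of which are nested or disjoint. It then builds compatible charts on these disks with the help of an extension theorem from differential topology. All the disks are anchored to a rational grid, so that only countably many choices are made and the result is Borel.

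\subsection{Main results}

We give a simpler proof of Slutsky's theorem (Theorem~\ref{thm:main}). Rather than fit large regions around small ones, we move the points of the orbits, and work only with round balls. At stage $n$ there is a discrete family of unit balls, called cells. A diffeomorphism $g_n$ of the orbits squeezes some very large balls into new cells. It acts on every old cell as a homothety with the same ratio $\lambda_n$, and sends its center to the first axis of a cell. The cocycle of the desired special flow is then
\[
\rho'(x,y)=\lim_{n\to\infty}\frac{\rho\bigl(G_n(x),G_n(y)\bigr)}{\lambda_1\cdots\lambda_n},
\qquad G_n=g_n\circ\cdots\circ g_1 ,
\]
and the sequence under the limit is eventually constant. The map $g_n$ is assembled from one fixed diffeomorphism of $\R^d$ and an explicit family of local corrections, which makes it visibly Borel. Section~\ref{sec:contract} constructs the maps $g_n$, Section~\ref{sec:special} takes the limit, and Section~\ref{sec:main} deduces the theorem. Beyond textbook facts, we use only Theorem~\ref{thm:MR} and the existence of cocompact cross sections (Theorem~\ref{thm:sections}). Both also underlie~\cite{Slu21}.

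Several ideas are borrowed. The reduction to special flows, the plan of lining up earlier pieces along the first axis, and the deduction in Section~\ref{sec:main} come from~\cite{Slu21}. The Separation Lemma of that paper also shrinks a disk in order to take it off a boundary. Lemma~\ref{lem:BJ} is a form of a lemma of C.~M.~Boykin and S.~Jackson~\cite{BJ07}, which is used in~\cite{Slu21} as well; we include its proof. A general scheme for obtaining an action as a limit of partial ones is described in~\cite[Section 2]{Slu23}. The formula for $\rho'$ imitates Koenigs' linearization of a contraction~\cite{Koe84}, and the use of a shear to put points on an axis is familiar from~\cite{RR88}.

\subsection{Notations}

The closed Euclidean ball of radius $R$ about the origin of $\R^d$ is $B(R)$. We put $e=(1,0,\dots,0)$, and $\proj:\R^d\to\R^{d-1}$ deletes the first coordinate. All diffeomorphisms are $C^\infty$ and preserve orientation. Distances in $\Omega$ are measured along orbits, and points on different orbits are infinitely far apart.

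A set $P\subseteq\Omega$ is \textbf{$R$-discrete} if the balls $p+B(R)$, $p\in P$, are pairwise disjoint. Such a set is locally finite in each orbit. If it is also Borel, then $\dist(\,\cdot\,,P)$ is Borel, and so is the map $p+u\mapsto(p,u)$ from $P+B(R)$ to $P\times B(R)$. These facts, and the Borelness of $E$ and $\rho$, follow from the theorems of Luzin--Souslin and Luzin--Novikov~\cite[15.2 and 18.10]{Kec95}.

\section{Contracting the Orbits}\label{sec:contract}

In this section and the next we fix a free Borel $\R^d$-flow on $\Omega$, $d\ge2$. Our starting point is the following standard result.

\begin{theorem}[Kechris {\cite[Corollary 1.2]{Kec92}}, Conley; see {\cite[Theorem 2.4]{Slu17}}]\label{thm:sections}
For every $R>0$ there is an $R$-discrete Borel set $D\subseteq\Omega$ with $D+B(2R)=\Omega$.
\end{theorem}

Set $R_n=10\cdot n!$ for $n\ge1$. What matters is that $R_n\ge10$ and $\sum_{k<n}R_k=o(R_n)$.

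\begin{lemma}[Boykin--Jackson \cite{BJ07}, cf.\ {\cite[Lemma A.2]{MU17}}]\label{lem:BJ}
There are $2R_n$-discrete Borel sets $C_n\subseteq\Omega$ such that $\liminf_n \dist(x,C_n)/R_n\le 1/2$ for every $x\in\Omega$.
\end{lemma}

\begin{proof}
Take $2R_n$-discrete Borel sets $D_n$ with $D_n+B(4R_n)=\Omega$, and cover $B(4)$ by finitely many balls $v_i+B(1/2)$. The Borel functions
\[
\ell_i(x)=\liminf_n\ \dist(x,\,D_n+R_nv_i)/R_n
\]
are constant on orbits, because $R_n\to\infty$. For each $x$ and $n$ there is an $i$ with $\dist(x,D_n+R_nv_i)\le R_n/2$. One $i$ must serve for infinitely many $n$, so there is a least index $i(x)$ with $\ell_{i(x)}(x)\le1/2$. The function $i(x)$ is Borel and constant on orbits, and hence the sets $C_n=\{x+R_nv_{i(x)}:x\in D_n\}$ are as required.
\end{proof}

All the diffeomorphisms of $\R^d$ that we need come from cutting off vector fields. For $R>0$ fix a smooth function $\chi_R$ equal to $1$ on $B(R)$ and to $0$ outside $B(R+1)$. Given a smooth vector field $V$ on $\R^d$, let $T_R[V]$ be the time-one map of $\chi_RV$. This diffeomorphism is the identity outside $B(R+1)$. It agrees with the time-one map of $V$ at every point whose $V$-trajectory stays in $B(R)$ for times in $[0,1]$. For example, if $0<\lambda\le1$, then $T_R[(\log\lambda)\,\id]$ is multiplication by $\lambda$ on $B(R)$.

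Regarding $v\in B(4)$ as a constant vector field, we define
\[
\sigma_{\lambda,v}=T_5[v]\circ T_5[(\log\lambda)\,\id].
\]
This map shrinks the unit ball and then slides it:
\begin{equation}\label{eq:slide}
\sigma_{\lambda,v}(u)=v+\lambda u\quad\text{for }u\in B(1),
\qquad
\sigma_{\lambda,v}(u)=u\quad\text{for }u\notin B(6).
\end{equation}
The value $\sigma_{\lambda,v}(u)$ is jointly continuous in $(\lambda,v,u)$, since solutions of differential equations depend continuously on parameters.

The next lemma squeezes a large ball into a small one and lines up a finite net of its points.

\begin{lemma}[Funnel Lemma]\label{lem:funnel}
For every $R\ge1$ there are a diffeomorphism $h$ of $\R^d$, a finite set $N\subseteq B(R)$, and numbers $\epsilon,\mu\in(0,1/4]$ such that
\begin{enumerate}[(i)]
\item $h$ is the identity outside $B(R+2)$, and $h(B(R))\subseteq B(1/2)$;
\item $B(R+3)\subseteq N+B(4)$;
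\item $h(q)\in\R e$ and $h(q+u)=h(q)+\mu u$ for all $q\in N$ and $u\in B(\epsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite subset $N$ of the interior of $B(R)$ such that $B(R)\subseteq N+B(1)$ and the first coordinates $q_1$ of the points $q\in N$ are distinct; a small perturbation of a $1/2$-net will do. This gives (ii). Let $\epsilon\in(0,1/4]$ be so small that $\|q\|+\epsilon\le R$ for all $q\in N$ and the intervals $[q_1-\epsilon,q_1+\epsilon]$ are pairwise disjoint. Take a smooth $f:\R\to\R^{d-1}$ that is equal to $\proj(q)$ on the interval around $q_1$, for each $q\in N$, and put
\[
V(u)=\bigl(0,-f(u_1)\bigr),\qquad \mu=\frac1{2R+2},\qquad
h=T_{R+1}[(\log\mu)\,\id]\circ T_R[V].
\]
Both factors are the identity outside $B(R+2)$. The map $T_R[V]$ preserves $B(R+1)$, and the other factor multiplies this ball by $\mu$, which proves (i). For $q\in N$ and $u\in B(\epsilon)$, the $V$-trajectory of $q+u$ up to time one is the segment from $q+u$ to $q_1e+u$. It lies in $B(R)$, as its endpoints do. Hence $h(q+u)=\mu q_1e+\mu u$, which is (iii).
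\end{proof}

An \textbf{orbit diffeomorphism} is a Borel bijection of $\Omega$ that maps each orbit diffeomorphically onto itself. Suppose that $P$ is an $R$-discrete Borel set and that $\tau_p$, $p\in P$, are diffeomorphisms of $\R^d$ equal to the identity outside $B(R)$, with $\tau_p(u)$ Borel in $(p,u)$. To \textbf{apply $\tau_p$ at each $p\in P$} is to send $p+u$ to $p+\tau_p(u)$ for $u\in B(R)$ and to fix all other points. The balls $p+B(R)$ are closed, disjoint, and locally finite in each orbit, so the result is an orbit diffeomorphism. It moves points by at most $2R$.

\begin{theorem}\label{thm:contract}
There are $6$-discrete Borel sets $P_n\subseteq\Omega$, $n\ge0$, orbit diffeomorphisms $g_n$, and numbers $\lambda_n\in(0,1/4]$, $n\ge1$, with the following properties, where $G_n=g_n\circ\cdots\circ g_1$.
\begin{enumerate}[(i)]
\item For each $n\ge 1$ and $p\in P_{n-1}$ there are $p'\in P_n$ and $t\in[-1/2,1/2]$ such that
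\[
g_n(p+u)=p'+te+\lambda_nu\quad\text{for all }u\in B(1).
\]
\item Whenever $xEy$, there are $n\ge1$ and $p\in P_n$ with $G_n(x),G_n(y)\in p+B(1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C_n$ be given by Lemma~\ref{lem:BJ}, and start with $P_0=\varnothing$ and $G_0=\id$. Suppose that $P_{n-1}$ has been defined. Take $h,N,\epsilon,\mu$ from Lemma~\ref{lem:funnel} for $R=R_n$, enumerate $N$, and set $\lambda_n=\epsilon\mu$.

Call $p\in P_{n-1}$ \emph{near} if $p=c+w$ for some $c\in C_n$ and $w\in B(R_n+3)$, and \emph{far} otherwise. Since $R_n+3\le 2R_n$, the pair $(c,w)$ is unique and is a Borel function of $p$. For a near point let $q$ be the first element of $N$ with $\|q-w\|\le4$, which exists by~\ref{lem:funnel}(ii). Put
\[
\tau_p=
\begin{cases}
\sigma_{\epsilon,\,q-w}&\text{if $p$ is near},\\
\sigma_{\lambda_n,\,0}&\text{if $p$ is far}.
\end{cases}
\]
Let $s_n$ apply $\tau_p$ at each $p\in P_{n-1}$, let $h_n$ apply $h$ at each $c\in C_n$, and define
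\[
g_n=h_n\circ s_n,\qquad P_n=C_n\cup\{p\in P_{n-1}:p\text{ is far}\}.
\]
Far points are at distance more than $R_n+3>12$ from $C_n$, so $P_n$ is again $6$-discrete.

To check (i), let $u\in B(1)$. If $p$ is near, then Eq.~\eqref{eq:slide} and~\ref{lem:funnel}(iii) give
\[
s_n(p+u)=c+q+\epsilon u,\qquad g_n(p+u)=c+h(q)+\lambda_nu,
\]
with $h(q)\in\R e\cap B(1/2)$. If $p$ is far, then $s_n(p+u)=p+\lambda_nu$. This point lies outside $C_n+B(R_n+2)$ and is therefore fixed by $h_n$, so (i) holds with $p'=p$ and $t=0$.

To check (ii), note that $g_k$ moves points by at most $12+2(R_k+2)\le4R_k$. Thus $s_n\circ G_{n-1}$ moves points by at most $12+4\sum_{k<n}R_k=o(R_n)$. Let $xEy$. By Lemma~\ref{lem:BJ}, for infinitely many $n$ there is $c\in C_n$ with $\dist(x,c)\le2R_n/3$. When such an $n$ is large enough, $s_n\circ G_{n-1}$ sends both $x$ and $y$ into $c+B(R_n)$. The map $h_n$ takes this ball into $c+B(1/2)$, and $c\in P_n$.
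\end{proof}

\section{Reduction to Special Flows}\label{sec:special}

Following~\cite{Slu21}, we call an $\R^d$-flow \textbf{special} if, for some Borel $\R$-flow on a space $Y$, it is isomorphic to the flow on $Y\times\R^{d-1}$ given by
\[
(y,z)+r=\bigl(y+r_1,\ z+\proj(r)\bigr).
\]
We keep the notation of Theorem~\ref{thm:contract} and refer to the disjoint balls $p+B(1)$, $p\in P_n$, as \textbf{$n$-cells}. Put
\[
\Lambda_n=\lambda_1\cdots\lambda_n,\qquad
\rho_n(x,y)=\Lambda_n^{-1}\,\rho\bigl(G_n(x),G_n(y)\bigr)\quad\text{for }xEy .
\]
By~\ref{thm:contract}(i), the map $g_{n+1}$ takes each $n$-cell into a ball $p'+B(3/4)$, $p'\in P_{n+1}$, and multiplies the vectors between its points by $\lambda_{n+1}$. By induction we obtain:
\begin{itemize}
\item[$(*)$] If $G_m(x)$ and $G_m(y)$ lie in one $m$-cell, then for every $n>m$ the points $G_n(x)$ and $G_n(y)$ lie in one ball $p+B(3/4)$, $p\in P_n$, and $\rho_n(x,y)=\rho_m(x,y)$.
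\end{itemize}
According to~\ref{thm:contract}(ii), the hypothesis of $(*)$ holds for some $m$ whenever $xEy$. The sequence $\rho_n(x,y)$ is therefore eventually constant, and we denote its limit by $\rho'(x,y)$. The function $\rho'$ is Borel, and it inherits from the $\rho_n$ the identity
\begin{equation}\label{eq:cocycle}
\rho'(x,y)+\rho'(y,y')=\rho'(x,y').
\end{equation}

\begin{lemma}\label{lem:chart}
For every $x\in\Omega$, the map $\rho'(x,\,\cdot\,)$ is a diffeomorphism from the orbit of $x$ onto $\R^d$.
\end{lemma}

\begin{proof}
We consider only those $n$ for which $G_n(x)\in P_n+B(3/4)$; by $(*)$ this excludes finitely many. The map $\rho_n(x,\,\cdot\,)$ is a diffeomorphism from the orbit onto $\R^d$. Let $U_n$ be the preimage under this map of the open ball of radius $1/(4\Lambda_n)$ about the origin. If $y\in U_n$, then $G_n(y)$ is within $1/4$ of $G_n(x)$, so the two points lie in one $n$-cell. Hence $\rho'(x,y)=\rho_{n+1}(x,y)=\rho_n(x,y)$ by $(*)$, and in particular $U_n\subseteq U_{n+1}$. The sets $U_n$ cover the orbit, because $\rho_n(x,y)$ is eventually constant and $\Lambda_n\to0$. So the orbit is an increasing union of open sets which $\rho'(x,\,\cdot\,)$ maps diffeomorphically onto balls exhausting $\R^d$.
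\end{proof}

\begin{lemma}\label{lem:height}
There is a Borel map $\nu:\Omega\to\R^{d-1}$ such that $\nu(y)-\nu(x)=\proj\bigl(\rho'(x,y)\bigr)$ whenever $xEy$.
\end{lemma}

\begin{proof}
If $G_n(x)$ lies in the $n$-cell centered at $p$, let $u_n(x)=\rho(p,G_n(x))$; if it lies in no $n$-cell, let $u_n(x)=0$. For a given $x$ the first case occurs for all large $n$, and then $u_{n+1}(x)-\lambda_{n+1}u_n(x)\in\R e$ by~\ref{thm:contract}(i). The sequence $\Lambda_n^{-1}\proj(u_n(x))$ is thus eventually constant, and its limit $\nu(x)$ is a Borel function of $x$. If $xEy$ and $n$ is large, then $G_n(x)$ and $G_n(y)$ share an $n$-cell, so $\rho'(x,y)=\Lambda_n^{-1}\bigl(u_n(y)-u_n(x)\bigr)$. Now apply $\proj$.
\end{proof}

\begin{theorem}\label{thm:special}
For $d\ge2$, each free Borel $\R^d$-flow is smoothly equivalent to a free special flow.
\end{theorem}

\begin{proof}
Using Lemma~\ref{lem:chart}, define $x\oplus r$ to be the unique point $y$ in the orbit of $x$ with $\rho'(x,y)=r$. By Eq.~\eqref{eq:cocycle} this is an action of $\R^d$, and it is Borel because its graph is. It is free, has the same orbits as the given flow, and has $\rho'$ as its cocycle. Lemma~\ref{lem:chart} now says that $\id:\Omega\to\Omega$ is a smooth equivalence between the two flows.

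By Lemma~\ref{lem:height}, $\nu(x\oplus r)=\nu(x)+\proj(r)$. The Borel set $Y=\nu^{-1}(0)$ therefore carries the free $\R$-flow $(y,t)\mapsto y\oplus te$. The map
\[
Y\times\R^{d-1}\ni(y,z)\mapsto y\oplus(0,z)\in\Omega
\]
is equivariant and has the Borel inverse $x\mapsto\bigl(x\oplus(0,-\nu(x)),\ \nu(x)\bigr)$. Hence the flow $\oplus$ is special.
\end{proof}

\section{Smooth Equivalence of Non-Tame Flows}\label{sec:main}

It remains to apply the one-dimensional theorem, as is done in~\cite{Slu21}.

\begin{theorem}[Slutsky \cite{Slu21}]\label{thm:main}
Let $d\ge2$. Any two non-tame free Borel $\R^d$-flows are smoothly equivalent.
\end{theorem}

\begin{proof}
Smooth equivalence is an equivalence relation and preserves tameness. By Theorem~\ref{thm:special} we may thus assume that the flows are special, on spaces $Y_1\times\R^{d-1}$ and $Y_2\times\R^{d-1}$. The free $\R$-flows on $Y_1$ and $Y_2$ are not tame, since a Borel transversal $S\subseteq Y_i$ would give the Borel transversal $S\times\{0\}$ for the special flow. Theorem~\ref{thm:MR} provides a smooth equivalence $\zeta:Y_1\to Y_2$. The map $\zeta\times\id$ is a Borel bijection that takes orbits onto orbits. On each orbit it is the product of a diffeomorphism of a line with the identity of $\R^{d-1}$, and so it is a smooth equivalence.
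\end{proof}

Two possible strengthenings are raised at the end of~\cite{Slu21}. One asks for a smooth equivalence that extends a given orbit equivalence between cocompact cross sections. The other asks for one that preserves Lebesgue measure on orbits, when the flows have equally many ergodic invariant probability measures. The argument above controls neither a prescribed cross section nor volume, and it does not address these questions.

\end{document}
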